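# The Flat Limit of Gaussian Process Regression, by Completing the Square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthelmé, Amblard, Tremblay and Usevich determined what happens to Gaussian process (GP) regression when the length-scale of the kernel goes to infinity and the prior variance grows as a power of it. The predictive mean and variance tend to those of a polynomial regression or of a polyharmonic spline regression. Their proof goes through the limiting eigenvalues and eigenvectors of kernel matrices.

We give a short proof that uses no spectral perturbation theory. Completing the square in the Taylor polynomial of the kernel shows that the prior is, exactly, a nearly polynomial trend with nearly zero precision plus a convergent remainder. The theorem then follows from the smoothness of matrix inversion. One argument covers all dimensions, regularities and scalings, and gives the rate $O(\varepsilon)$. It also extends to Matérn kernels of arbitrary order, a case left open in the original paper.

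---

A Gaussian process prior usually comes with two scales, one horizontal and one vertical. In the *flat limit* the horizontal scale $1/\varepsilon$ goes to infinity while the data stay fixed. This limit was first studied for interpolation. Driscoll & Fornberg [4] found that smooth kernels yield polynomial interpolants, and later work obtained polyharmonic splines from finitely smooth kernels [13, 6]. Barthelmé, Amblard, Tremblay and Usevich [1] treated noisy regression. With a vertical scale $\varepsilon^{-p}$, they showed that the whole predictive distribution converges, and they identified the limit in terms of $p$ and the regularity of the kernel.

The proof in [1] has three stages. The first finds the limit of the smoother matrix, using Rellich's theorem, the spectral asymptotics of [3] and, in dimension $d>1$, a theorem on determinantal point processes [2]. The second describes semi-parametric models through Laurent expansions of singularly perturbed inverses. The third recovers predictions at new locations from smoother matrices. Usevich & Barthelmé [15] have since shortened the first stage considerably, using diagonal scalings and Schur complements, and theirs is the simplest route we know of. It is still an analysis of kernel matrices, from which the predictive distributions have to be recovered afterwards.

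We work with the kernel function instead. The main points are these:

1. The three stages are replaced by two algebraic identities, each a $2\times2$ block elimination (lemmas 2.2 and 3.1).
2. The limit model is found before any measurement locations are chosen. No eigenvectors, orthogonal polynomials or smoother matrices appear.
3. Means and variances come out together, and so do the polynomial and spline cases, in every dimension.
4. The only outside results used in the proof are Bochner's theorem and the conditional positive-definiteness of the spline kernel.

An example shows the whole idea. On the real line, take the Matérn function $\psi(t)=(1+t)e^{-t}=1-t^2/2+t^3/3+O(t^4)$. Then

$$
\varepsilon^{-3}\psi(\varepsilon|x-x'|)=\varepsilon^{-3}\Big(1-\frac{\varepsilon^2x^2}{2}\Big)\Big(1-\frac{\varepsilon^2x'^2}{2}\Big)+\varepsilon^{-1}xx'+\frac13|x-x'|^3+O(\varepsilon).
$$

The first two terms are the covariance of a random trend, with basis functions $1-\varepsilon^2x^2/2$ and $x$ and with precisions $\varepsilon^3$ and $\varepsilon$. The divergent terms in $x^2$ and $x'^2$ have been absorbed into a small change of the first basis function. If the predictions are written in terms of precisions, nothing diverges and we may set $\varepsilon=0$. What is left is an unpenalised linear trend and the kernel $|x-x'|^3/3$, which is the cubic smoothing spline.

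The ingredients are familiar. Letting the precision of a fixed trend go to zero is a classical way of obtaining splines and universal kriging; see [16], [10] and [11, §2.7]. It is also how semi-parametric models are constructed in [1]. Rescaling Taylor coefficients by powers of $\varepsilon$ is standard in flat-limit work [12, 3, 15], and Schur complements of these coefficients are central to [3, 15]. What we add is the observation that, after one elimination in the kernel itself, the flat limit *is* the classical zero-precision limit, up to regular perturbations.

### Organisation of the paper

Section 1 sets up notation. Section 2 puts GP regression and semi-parametric regression into a single formula. Section 3 splits the kernel, and section 4 states and proves the theorem. The appendix is not needed for that proof. It shows that our non-degeneracy hypothesis is necessary, and it treats degenerate point sets and non-analytic Matérn kernels.

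## 1. Background on GP regression and kernels

We observe $y\in\mathbb R^n$ at distinct locations $\mathcal X=\{x_1,\dots,x_n\}\subset\mathbb R^d$, with noise variance $\sigma^2$. For a kernel $k$, put $K=[k(x_i,x_j)]_{i,j}$ and $k_x=[k(x_i,x)]_i$. GP regression with covariance $k$ predicts

$$
\mathrm E(f(x)\mid y)=k_x^\top(K+\sigma^2I)^{-1}y,\qquad
\mathrm{Cov}(f(x),f(x')\mid y)=k(x,x')-k_x^\top(K+\sigma^2I)^{-1}k_{x'}. \tag{1}
$$

All estimates in $\varepsilon$ are for $\varepsilon\to0^+$ with $\mathcal X$, $y$ and $\sigma^2$ fixed. They are uniform for $x,x'$ in bounded sets.

### 1.1 Covariance functions

As in [1], $\kappa(x,x')=\psi(\|x-x'\|)$ is a non-zero positive semi-definite kernel on $\mathbb R^d$, and $\psi(t)=\sum_{j\ge0}a_jt^j$ for small $t\ge0$. We set $k_\varepsilon(x,x')=\kappa(\varepsilon x,\varepsilon x')$.

**Definition 1.1 (Regularity).** The kernel has regularity $r$ if $2r-1$ is the smallest odd $j$ with $a_j\ne0$. If there is no such $j$, then $r=\infty$.

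For finite $r$, the function $z\mapsto\psi(\|z\|)$ is $C^{2r-2}$ near the origin but not $C^{2r-1}$, so $r$ is the regularity parameter of [1, 3].

*Example.* The functions $e^{-t}$, $(1+t)e^{-t}$ and $e^{-t^2}$ have $r=1$, $2$ and $\infty$.

### 1.2 Polynomials and polyharmonic splines

Let $v_{<s}(x)=(x^\alpha)_{|\alpha|<s}$ be the column of monomials of degree less than $s$, and let $V_{<s}$ be the matrix with rows $v_{<s}(x_i)^\top$. The subscripts $\le m$ and $m$ refer in the same way to degree at most $m$ and exactly $m$. Empty blocks are omitted. We call $\mathcal X$ *unisolvent* for $v_{<s}$ if $V_{<s}$ has full column rank.

A *polyharmonic spline* of order $r$ is a function $\sum_ic_i\|x-x_i\|^{2r-1}+v_{<r}(x)^\top\beta$ with $V_{<r}^\top c=0$. Such splines are well defined as interpolants because of the following classical inequality ([8]; [17, ch. 8]):

$$
(-1)^r\sum_{i,j}c_ic_j\|x_i-x_j\|^{2r-1}>0\qquad\text{whenever } c\ne0 \text{ and } V_{<r}^\top c=0. \tag{2}
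$$

### 1.3 Wronskians

For $s\le r$, the *Wronskian* $W_{<s}$ is the matrix with entries $\partial_x^\alpha\partial_{x'}^\beta\kappa(0,0)/(\alpha!\,\beta!)$, for $|\alpha|,|\beta|<s$. This entry is the coefficient of $x^\alpha x'^\beta$ in $\sum_ja_{2j}\|x-x'\|^{2j}$. When $m<r$ and $W_{<m}$ is invertible, $\bar W_m$ denotes the Schur complement of $W_{<m}$ in $W_{\le m}$.

By Bochner's theorem, $\kappa(x,x')=\int e^{\mathrm i\omega^\top(x-x')}d\mu(\omega)$ for a unique finite positive measure $\mu$. Moreover, $\psi(\|\cdot\|)$ is $C^{2j}$ near the origin if and only if $\mu$ has finite moments of order $2j$. In that case derivatives up to that order may be taken under the integral (see [14, ch. 2]).

**Lemma 1.2.** *For $s\le r$, the matrix $W_{<s}$ is positive semi-definite. It is positive definite unless $\mu$ is carried by finitely many spheres centred at $0$. In particular, it is positive definite if $r<\infty$, or if $\mu$ has a density, or if $d=1$ and $\kappa$ is strictly positive definite.*

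*Proof.* For a real vector $c$, let $Q(z)=\sum_{|\alpha|<s}c_\alpha z^\alpha/\alpha!$. Differentiating under the integral, as in [1, §8.3], gives

$$
c^\top W_{<s}\,c=\int|Q(\mathrm i\omega)|^2\,d\mu(\omega)\ge0. \tag{3}
$$

Since $\kappa$ is radial, the support of $\mu$ is a union of spheres centred at $0$. If there are infinitely many and (3) vanishes, then $Q(\mathrm i\omega)$ has infinitely many zeros on every line through $0$, so $c=0$. If there are finitely many, then $\mu$ has no density and all its moments are finite, so $r=\infty$. If in addition $d=1$, then $\mu$ has finite support and $\kappa$ has finite rank. ∎

## 2. Semi-parametric models

Take a symmetric kernel $l$, a column of functions $u$, and a symmetric matrix $\Lambda$. Let $L=[l(x_i,x_j)]_{i,j}$ and $l_x=[l(x_i,x)]_i$, and let $U$ have rows $u(x_i)^\top$. For $\sigma^2\ge0$, set

$$
S=\begin{pmatrix}L+\sigma^2I&U\\U^\top&-\Lambda\end{pmatrix},\qquad b(x)=\begin{pmatrix}l_x\\u(x)\end{pmatrix}.
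$$

When $S$ is invertible, we attach to the triple $(l,u,\Lambda)$ the mean and covariance

$$
b(x)^\top S^{-1}\begin{pmatrix}y\\0\end{pmatrix},\qquad l(x,x')-b(x)^\top S^{-1}b(x'). \tag{4}
$$

For $\Lambda=0$ these are the usual predictions of the *semi-parametric model* $(l;u)$, which has kernel $l$ and unpenalised basis functions $u$ [1, §2]. In this case,

$$
S \text{ is invertible if } U \text{ has full column rank and } L+\sigma^2I \text{ is positive definite on } \ker U^\top. \tag{5}
$$

Indeed, $S\binom c\beta=0$ gives $U^\top c=0$ and $c^\top(L+\sigma^2I)c=0$. Hence $c=0$, and then $U\beta=0$ gives $\beta=0$.

*Example.* The model $(0;v_{\le m})$ is least-squares regression on polynomials of degree at most $m$. The model $((-1)^r\|x-x'\|^{2r-1};v_{<r})$ is polyharmonic spline regression.

**Definition 2.1 (Asymptotic prediction-equivalence [1]).** A family of kernels indexed by $\varepsilon$ is asymptotically prediction-equivalent to $(l;v_{<s})$ if its predictive means and variances differ from those of $(l;v_{<s})$ by $O(\varepsilon)$, for every $\mathcal X$ unisolvent for $v_{<s}$, every $y$ and every $\sigma^2>0$.

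For invertible $\Lambda$, formula (4) is ordinary GP regression.

**Lemma 2.2.** *Let $\Lambda$ be invertible and $k(x,x')=l(x,x')+u(x)^\top\Lambda^{-1}u(x')$. Then $S$ is invertible if and only if $K+\sigma^2I$ is. In that case (4) coincides with (1), and the upper-left block of $S^{-1}$ is $(K+\sigma^2I)^{-1}$.*

*Proof.* With $T=\begin{pmatrix}I&-U\Lambda^{-1}\\0&I\end{pmatrix}$, direct multiplication gives

$$
S=T\begin{pmatrix}K+\sigma^2I&0\\0&-\Lambda\end{pmatrix}T^\top,\qquad b(x)=T\begin{pmatrix}k_x\\u(x)\end{pmatrix},\qquad\begin{pmatrix}y\\0\end{pmatrix}=T\begin{pmatrix}y\\0\end{pmatrix}.
$$

Substitute these into (4) and into $\binom y0^{\!\top}S^{-1}\binom y0$. The factors $T$ cancel. ∎

The lemma is purely algebraic: neither $l$ nor $\Lambda$ has to be positive.

## 3. Splitting the kernel

For an integer $0\le p\le2r-1$, define

$$
l_p(x,x')=\begin{cases}v_m(x)^\top\bar W_m\,v_m(x')&\text{if } p=2m,\\[2pt] a_p\|x-x'\|^p&\text{if } p \text{ is odd.}\end{cases}
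$$

By definition 1.1, $l_p=0$ for odd $p<2r-1$.

**Lemma 3.1.** *Let $0\le p\le 2r-1$ and $s=\lceil p/2\rceil$, and suppose that $W_{<s}$ is invertible. Then*

$$
\varepsilon^{-p}k_\varepsilon(x,x')=h_\varepsilon(x,x')+u_\varepsilon(x)^\top\Lambda_\varepsilon^{-1}u_\varepsilon(x'), \tag{6}
$$

*where $\Lambda_\varepsilon$ is symmetric and invertible, and*

$$
h_\varepsilon=l_p+O(\varepsilon),\qquad u_\varepsilon=v_{<s}+O(\varepsilon),\qquad\Lambda_\varepsilon=O(\varepsilon).
$$

*Proof.* Write $v=v_{<s}$, and let $w$ be the column of monomials of degrees $s,\dots,p$. The even terms of $\psi$ up to order $p$ give a symmetric polynomial

$$
P(x,x')=\sum_{2j\le p}a_{2j}\|x-x'\|^{2j}=\begin{pmatrix}v(x)\\w(x)\end{pmatrix}^{\!\top}\begin{pmatrix}A&B\\B^\top&C\end{pmatrix}\begin{pmatrix}v(x')\\w(x')\end{pmatrix}.
$$

The entries of this matrix with $|\alpha|,|\beta|\le p/2$ are those of the Wronskian. Hence $A=W_{<s}$, and for $p=2m$ the block of $\bar C=C-B^\top A^{-1}B$ with $|\alpha|=|\beta|=m$ is $\bar W_m$. Complete the square:

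$$
P(x,x')=u(x)^\top A\,u(x')+w(x)^\top\bar C\,w(x'),\qquad u=v+A^{-1}Bw.
$$

Now rescale. Let $\Delta=\operatorname{diag}(\varepsilon^{|\alpha|})_{|\alpha|<s}$, so that $v(\varepsilon x)=\Delta v(x)$. Then (6) holds with

$$
\begin{aligned}
u_\varepsilon(x)&=\Delta^{-1}u(\varepsilon x)=v(x)+\Delta^{-1}A^{-1}B\,w(\varepsilon x),\\
\Lambda_\varepsilon&=\varepsilon^p\Delta^{-1}A^{-1}\Delta^{-1},\\
h_\varepsilon(x,x')&=\varepsilon^{-p}(\kappa-P)(\varepsilon x,\varepsilon x')+\varepsilon^{-p}w(\varepsilon x)^\top\bar C\,w(\varepsilon x').
\end{aligned}\tag{7}
$$

We have $\Delta^{-1}=O(\varepsilon^{1-s})$ and $w(\varepsilon x)=O(\varepsilon^s)$. Therefore $u_\varepsilon=v+O(\varepsilon)$ and $\Lambda_\varepsilon=O(\varepsilon^{p+2-2s})=O(\varepsilon)$.

For $h_\varepsilon$, recall that $\psi$ has no odd term of order less than $p$. If $p$ is odd, the first term of $h_\varepsilon$ is $a_p\|x-x'\|^p+O(\varepsilon)$, and the second is $O(\varepsilon^{2s-p})=O(\varepsilon)$. If $p=2m$, the first term is $O(\varepsilon)$, and the second is $v_m(x)^\top\bar W_mv_m(x')+O(\varepsilon)$. ∎

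## 4. Main result

The following is theorem 6.2 of [1]. Theorem 4.2 of [1] is its case $d=1$.

**Theorem 4.1.** *Let $\kappa$ be as in section 1.1, with regularity $r$. Let $p\ge0$ be an integer and $s=\min(\lceil p/2\rceil,r)$. Suppose that $W_{<s}$ is invertible, which is automatic if $r<\infty$ or if $\kappa$ has a spectral density.*

*If $p\le2r-1$, then $\varepsilon^{-p}k_\varepsilon$ is asymptotically prediction-equivalent to $(l_p;v_{<s})$, and the predictive covariances also converge at rate $O(\varepsilon)$. The limit is:*

1. *for $p=2m<2r-1$, the penalised polynomial regression $\big(v_m(x)^\top\bar W_mv_m(x');\,v_{<m}\big)$;*
2. *for $p=2m+1<2r-1$, the unpenalised polynomial regression $(0;\,v_{\le m})$;*
3. *for $p=2r-1$, the polyharmonic spline regression $\big(|a_{2r-1}|\,(-1)^r\|x-x'\|^{2r-1};\,v_{<r}\big)$.*

*Larger values of $p$ give interpolation:*

4. *The predictive mean is $g+O(\varepsilon)$, where $g$ interpolates the data and does not depend on $\sigma^2$, in each of the following situations.*
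   - *(a) $p>2r-1$ and $\mathcal X$ is unisolvent for $v_{<r}$. Then $g$ is a polyharmonic spline of order $r$.*
   - *(b) For some $m<s$, $V_{<m}$ has full column rank and $V_{\le m}$ has full row rank. Then $g$ is a polynomial of degree at most $m$.*

*Proof.* **Cases 1–3.** Let $\mathcal X$ be unisolvent for $v_{<s}$. By lemmas 3.1 and 2.2, the predictions of $\varepsilon^{-p}k_\varepsilon$ are given by (4) for the triple

$$
(h_\varepsilon,u_\varepsilon,\Lambda_\varepsilon)=(l_p,v_{<s},0)+O(\varepsilon).
$$

The corresponding matrices and vectors satisfy $S_\varepsilon=S_0+O(\varepsilon)$ and $b_\varepsilon=b_0+O(\varepsilon)$. If $S_0$ is invertible, then $S_\varepsilon^{-1}=S_0^{-1}+O(\varepsilon)$, and both quantities in (4) converge at the stated rate.

To see that $S_0$ is invertible, let $L,H_\varepsilon,K_\varepsilon,U_\varepsilon$ be the matrices of $l_p,h_\varepsilon,k_\varepsilon,u_\varepsilon$ on $\mathcal X$. Suppose that $V_{<s}^\top c=0$. Since $U_\varepsilon$ tends to $V_{<s}$, which has full column rank, the vector $c_\varepsilon=c-U_\varepsilon(U_\varepsilon^\top U_\varepsilon)^{-1}U_\varepsilon^\top c$ tends to $c$. It satisfies $U_\varepsilon^\top c_\varepsilon=0$, so (6) gives

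$$
c^\top Lc=\lim c_\varepsilon^\top H_\varepsilon c_\varepsilon=\lim\varepsilon^{-p}c_\varepsilon^\top K_\varepsilon c_\varepsilon\ge0. \tag{8}
$$

As $\sigma^2>0$, criterion (5) applies.

It remains to fix the sign in case 3. Compare (8) with (2) on a unisolvent set large enough to admit some $c\ne0$. This gives $a_{2r-1}=(-1)^r|a_{2r-1}|$.

**Case 4.** Put $q=2r-1$ in (a) and $q=2m$ in (b), so that $q<p$. By lemma 1.2, $W_{<s}$ and all its principal submatrices are positive definite, so lemma 3.1 applies with exponent $q$.

The mean in (1) is unchanged when the kernel and the noise variance are multiplied by the same number. We may therefore use the kernel $\varepsilon^{-q}k_\varepsilon$ with noise variance $\sigma^2\varepsilon^{p-q}=O(\varepsilon)$. The argument above then applies with $q$ in place of $p$, except that $S_0$ now has zero noise variance.

By (5), this $S_0$ is invertible provided $c^\top Lc>0$ for all non-zero $c\in\ker V_{<\lceil q/2\rceil}^\top$. In (a), that is inequality (2). In (b), we have $c^\top Lc=(V_m^\top c)^\top\bar W_m(V_m^\top c)$. Here $\bar W_m$ is positive definite because $W_{\le m}$ is, and $V_m^\top c\ne0$ because $V_{\le m}$ has full row rank.

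The mean is thus $g+O(\varepsilon)$, where

$$
g(x)=\sum_ic_i\,l_q(x,x_i)+v_{<\lceil q/2\rceil}(x)^\top\beta,\qquad S_0\begin{pmatrix}c\\\beta\end{pmatrix}=\begin{pmatrix}y\\0\end{pmatrix}.
$$

This system does not involve $\sigma^2$. It says that $g(x_i)=y_i$ for all $i$ and that $V_{<\lceil q/2\rceil}^\top c=0$. ∎

*Example.* If $d=1$, $r\ge n$ and $p\ge2n-1$, then case 4(b) applies with $m=n-1$, and $g$ is the Lagrange polynomial. In any dimension, a generic point set is either unisolvent for $v_{<s}$ or covered by case 4(b).

**Remark 4.2 (Comparison with the statement in [1]).**

- The degrees in cases 1 and 2 agree with lemma 6.1 of [1]. In the arXiv text of the theorems, some are shifted by one: upwards in the univariate statement, and downwards in the odd multivariate case. Two direct checks confirm the indexing used here. For $p=0$ the kernel tends to the constant $a_0$, so constants are penalised. For $p=1$ and $n=1$ the fitted value is $a_0y_1/(a_0+\sigma^2\varepsilon)\to y_1$, so they are unpenalised.
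- Invertibility of the Wronskian is implicit in [1], where its inverse enters the definition of $\bar W_m$. Section 6.1 shows that the equivalence fails whenever $W_{<s}$ is singular.
- The polynomial interpolant mentioned in [1] for $r=\infty$ is case 4(b). The proviso there that the interpolant may fail to exist concerns degenerate point sets, which section 6.2 covers.
- For $p<0$ the kernel itself is $O(\varepsilon)$, and the limit is trivially the zero model.

We also recover the explicit limit for the Gaussian kernel [1, cor. 6.3].

**Corollary 4.3.** *If $\psi(t)=e^{-t^2}$, then $l_{2m}(x,x')=\frac{2^m}{m!}(x^\top x')^m$.*

*Proof.* The familiar expansion of $e^{2x^\top x'}$ gives $\kappa(x,x')=\sum_\alpha\frac{2^{|\alpha|}}{\alpha!}e_\alpha(x)e_\alpha(x')$. Here $e_\alpha(x)=x^\alpha e^{-\|x\|^2}$ is $x^\alpha$ plus terms of higher degree. So $W_{\le m}=GDG^\top$, where $D=\operatorname{diag}(2^{|\alpha|}/\alpha!)$ and $G$ is block lower triangular with identity diagonal blocks. Hence $\bar W_m$ is the last block of $D$, and the multinomial formula finishes the proof. ∎

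## 5. Conclusion

The flat limit is a singular perturbation problem when it is written in terms of the kernel matrix. It becomes a regular one when the low-order part of the kernel is split off and described by its precision. Polynomials and splines then arise from the same remainder $h_\varepsilon$: its Schur complement term survives for even $p$, and its non-smooth term survives for $p=2r-1$.

The argument does not describe individual eigenvalues or eigenvectors, for which [3, 15] remain the references. Its constants depend on $\mathcal X$ through $S_0^{-1}$, so it does not by itself give bounds that are uniform in $n$.

## 6. Appendix

Throughout the appendix, $\hat f_\varepsilon$ is the predictive mean for the kernel $\varepsilon^{-p}k_\varepsilon$.

### 6.1 Singular Wronskians

**Proposition 6.1.** *If $W_{<s}$ is singular, then $\varepsilon^{-p}k_\varepsilon$ is not asymptotically prediction-equivalent to any model $(l;v_{<s})$.*

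*Proof.* By lemma 1.2, $\mu$ has compact support, so $\kappa$ is entire. By (3), there is a non-zero real polynomial $Q$, of degree $j<s$, such that $Q(\mathrm i\omega)=0$ on that support. Thus $Q(\partial_x)\kappa=0$, and so

$$
\varepsilon^jQ(\varepsilon^{-1}\partial)\hat f_\varepsilon=0.
$$

Let $Q_j=\sum_{|\alpha|=j}\theta_\alpha x^\alpha$ be the leading part of $Q$, and take the data $y_i=Q_j(x_i)$ on a unisolvent set. The mean of $(l;v_{<s})$ is then $Q_j$.

By Cramer's rule, $\varepsilon^N\hat f_\varepsilon(x)$ is analytic in $(\varepsilon,x)$ near $\varepsilon=0$ for some $N$. If $\hat f_\varepsilon\to Q_j$ pointwise, the negative powers of $\varepsilon$ in $\hat f_\varepsilon$ must vanish, so the derivatives in $x$ converge too. The displayed equation then gives $0=Q_j(\partial)Q_j=\sum_\alpha\alpha!\,\theta_\alpha^2$, a contradiction. ∎

*Example.* For the Bessel kernel $J_0(\|x-x'\|)$ in the plane, $\mu$ is uniform on the unit circle. Taking $Q(z)=1+z_1^2+z_2^2$ shows that $W_{<3}$ is singular. Bessel kernels are known to be exceptional for flat interpolation as well [7].

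### 6.2 Point sets that are not unisolvent

On degenerate point sets, flat interpolants can diverge away from the data [4, 5]. Whenever the limit exists, it has the form given in case 4.

**Proposition 6.2.** *In case 4 of theorem 4.1, drop the unisolvence condition from (a) and the column rank condition from (b). Then $\hat f_\varepsilon(x_i)=y_i+O(\varepsilon)$ for all $i$. If $\hat f_\varepsilon$ converges pointwise, its limit is a polyharmonic spline of order $r$ in (a), and a polynomial of degree at most $m$ in (b). If it converges for all $y$, the limit does not depend on $\sigma^2$.*

The remaining row rank condition in (b) holds for every $\mathcal X$ once $m\ge n-1$.

*Proof.* Enlarge $\mathcal X$ to a set $\mathcal X'$ that satisfies all the conditions of case 4. In (b), do this by adding points that raise the rank of $V_{\le m}$ until that matrix is square. Take $q$ as in the proof of case 4, and let $K$ and $K'$ be the matrices of $k=\varepsilon^{-q}k_\varepsilon$ on $\mathcal X$ and $\mathcal X'$.

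On $\mathcal X'$, with zero noise, $S_\varepsilon$ has an invertible limit. By lemma 2.2, $K'^{-1}$ is therefore bounded. So $K'\succeq\delta I$ for some $\delta>0$ and all small $\varepsilon$, and the same holds for its principal submatrix $K$.

Put $\tau=\sigma^2\varepsilon^{p-q}$. It follows that $c_\varepsilon=(K+\tau I)^{-1}y$ is bounded and that $M_\varepsilon=K(K+\tau I)^{-1}=I+O(\varepsilon)$. This proves the first claim. It also proves the last, because $\hat f_\varepsilon(x)=k_x^\top K^{-1}M_\varepsilon y$ and $k_x^\top K^{-1}$ does not involve $\sigma^2$.

Finally, (6) with exponent $q$ gives

$$
\hat f_\varepsilon=\sum_ic_{\varepsilon,i}\,h_\varepsilon(\cdot,x_i)+u_\varepsilon^\top\beta_\varepsilon,\qquad\text{where }\ \Lambda_\varepsilon\beta_\varepsilon=U_\varepsilon^\top c_\varepsilon.
$$

If $\hat f_\varepsilon$ converges on the unisolvent set $\mathcal X'$, then $\beta_\varepsilon$ is bounded. Along a subsequence, $(c_\varepsilon,\beta_\varepsilon)\to(c,\beta)$. The limit of $\hat f_\varepsilon$ is then $\sum_ic_il_q(\cdot,x_i)+v_{<\lceil q/2\rceil}^\top\beta$, and $V_{<\lceil q/2\rceil}^\top c=\lim\Lambda_\varepsilon\beta_\varepsilon=0$. ∎

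### 6.3 Non-analytic kernels

The Matérn function $\psi(t)=t^\nu\mathcal K_\nu(t)$, where $\mathcal K_\nu$ is the modified Bessel function, is analytic at $0$ only for half-integer $\nu$. The other orders are left open in [1, §8.7], because Rellich's theorem does not apply to them. For noiseless interpolation with finitely smooth kernels, see [13, 6].

Let $\nu>0$ and $s=\lfloor\nu\rfloor+1$. Put $\phi(t)=t^{2\nu}$ if $\nu$ is not an integer, and $\phi(t)=t^{2\nu}\log t$ if it is. The series for $\mathcal K_\nu$ [9, eqs. 10.25.2, 10.27.4, 10.31.1] give

$$
\psi(t)=\sum_{j<s}a_{2j}t^{2j}+a\,\phi(t)+o(t^{2\nu}),\qquad(-1)^sa>0.
$$

**Proposition 6.3.** *Let $\mathcal X$ be unisolvent for $v_{<s}$ and let $\sigma^2>0$. The predictive mean and covariance of $\varepsilon^{-2\nu}k_\varepsilon$ converge to those of $\big(a\,\phi(\|x-x'\|);\,v_{<s}\big)$.*

*Proof.* We use (7) with $p=2\nu$, taking for $w$ the monomials of degrees $s,\dots,2s-2$. It suffices to show that $(h_\varepsilon,u_\varepsilon,\Lambda_\varepsilon)\to(a\phi,v_{<s},0)$. The proof of cases 1–3 then applies with $o(1)$ in place of $O(\varepsilon)$.

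The spectral density is proportional to $(1+\|\omega\|^2)^{-\nu-d/2}$, so it has moments of all orders below $2\nu$. By (3), $W_{\le j}$ exists and is positive definite for every integer $j<\nu$.

Suppose that $\nu$ is not an integer. Take $P=\sum_{j<s}a_{2j}\|x-x'\|^{2j}$, so that $A=W_{<s}$. The first term of $h_\varepsilon$ tends to $a\phi$, and the second is $O(\varepsilon^{2s-p})$. As before, $u_\varepsilon=v_{<s}+O(\varepsilon)$ and $\Lambda_\varepsilon=O(\varepsilon^{p+2-2s})$. Since $2s-2<p<2s$, this is what we need.

Suppose that $\nu$ is an integer. Then $\phi(\varepsilon t)=\varepsilon^{2\nu}\phi(t)+(\varepsilon t)^{2\nu}\log\varepsilon$. Take the same $P$, with $a_{2\nu}$ replaced by $a_{2\nu}+a\log\varepsilon$, so that the first term of $h_\varepsilon$ again tends to $a\phi$.

Now $B$ and $C$ are $O(|\log\varepsilon|)$. The matrix $A$ has leading block $W_{<\nu}$, and it depends on $\varepsilon$ only through a term $(a\log\varepsilon)E$ in the block $|\alpha|=|\beta|=\nu$. Here $E$ collects the corresponding coefficients of $\|x-x'\|^{2\nu}$. It is invertible, because $(-1)^\nu E/\nu!$ is a diagonal block of the Wronskian of the Gaussian kernel.

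By block inversion, $A^{-1}$ is bounded and its last diagonal block is $O(1/|\log\varepsilon|)$. Hence every entry $\varepsilon^{2\nu-|\alpha|-|\beta|}(A^{-1})_{\alpha\beta}$ of $\Lambda_\varepsilon$ tends to $0$. Finally, $u_\varepsilon=v_{<s}+O(\varepsilon|\log\varepsilon|)$, and the second term of $h_\varepsilon$ is $O(\varepsilon^2\log^2\varepsilon)$. ∎

*Example.* For $d=2$ and $\nu=1$, GP regression with kernel $\varepsilon^{-2}k_\varepsilon$ tends to thin-plate spline regression, in both mean and variance.
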